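\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\fact}[1]{\medskip\noindent FACT #1.\ }
\newcommand{\pf}{\noindent\textit{Proof.}\quad}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\begin{center}
\textbf{\large Hamilton Circles in 7-Connected Line Graphs\\ with Countably Many Ends}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Chapter 1 concerns spanning trees of a locally finite graph $G$ with at most countably many ends. Suppose that each edge can be divided between its two endvertices, in positive shares with a common denominator, so that every nonempty vertex set with finite boundary which avoids a fixed root holds shares of total at least $k$ in its boundary edges. We show that $G$ then has $k$ edge-disjoint end-faithful spanning trees. In particular such trees exist if, for some $\varepsilon>0$, every partition of $V(G)$ into finitely many classes, say $p$, has at least $(k+\varepsilon)(p-1)$ cross-edges. An example with one end shows that $\varepsilon=0$ is not enough. In Chapter 2 we deduce that every locally finite 7-connected line graph with at most countably many ends is Hamilton-connected. This extends Zhan's theorem on finite line graphs, and it proves, for graphs with at most countably many ends, Georgakopoulos's conjecture that every locally finite 7-connected line graph has a Hamilton circle. We do not settle the conjecture for graphs with uncountably many ends.

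\begin{center}
\textbf{INTRODUCTION AND PRELIMINARY DEFINITIONS}
\end{center}

Zhan [19] proved that every finite 7-connected line graph is Hamilton-connected; see [11] for a later improvement. Georgakopoulos [8] conjectured that every locally finite 7-connected line graph has a Hamilton circle, and Diestel [4, Problem 4.16] asked whether any connectivity suffices. The closest earlier results assume instead that the underlying graph is 6-edge-connected. Under this assumption Brewster and Funk [2] found a Hamilton circle in the line graph when there are finitely many ends, all thin, and Lehner [12] did so when there are countably many ends. These theorems do not cover 7-connected line graphs, whose underlying graphs may have infinitely many vertices of degree three.

Zhan's proof uses two edge-disjoint spanning trees, and these are hard to obtain in an infinite graph. Nash-Williams [15] conjectured that the partition condition for $k$ edge-disjoint spanning trees remains sufficient for countable graphs, but Oxley [16] disproved this. Aharoni and Thomassen [1] showed that no edge-connectivity forces even two such trees in a locally finite graph. Lehner [12] obtained $k-1$ end-faithful trees in a $2k$-edge-connected graph with countably many ends. We follow his plan of taking minimum cuts around an end and making a tree bypass that end. His finite lemma, proved by splitting off, finds a bypass in the union of two trees. Ours (Lemma 1.1) is proved by rounding a fractional orientation. It finds a bypass in a single tree and allows vertices of degree less than $2k$.

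Graphs may have parallel edges but have no loops, and $k$ is a positive integer. Let $G$ be connected and locally finite. For $X\subseteq V(G)$ we write $\delta(X)$ for the set of edges with exactly one endvertex in $X$, and we call $X$ a \textit{region} if $\delta(X)$ is finite. Finite sets are regions, and so are unions, intersections and differences of two regions. A region \textit{contains} an end $\omega$ if the rays of $\omega$ have tails in it. The ends contained in a region form an open and closed subset of the compact space of ends, and a region which contains no end is finite. A spanning tree of $G$ is \textit{end-faithful} if it has exactly one ray in each end starting from any given vertex. This holds if and only if all its fundamental cuts are finite [6].

All partitions have finitely many classes, and the classes are nonempty. A \textit{cross-edge} of a partition is an edge joining two different classes. If $\cP$ is a partition of $X$, then $G[X]/\cP$ is the graph whose vertices are the classes and whose edges are the cross-edges. In a digraph $D$, the number of arcs leaving a set $Y$ is $d^+_D(Y)$, and a \textit{descendant} of $a$ is a vertex which can be reached from $a$ by a directed path, possibly of length zero. We use two classical theorems.

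\medskip\noindent\textbf{Theorem A} (Nash-Williams [14], Tutte [18]). \textit{A finite graph has $k$ edge-disjoint spanning trees if and only if every partition of its vertex set into $p$ classes has at least $k(p-1)$ cross-edges.}

\medskip\noindent\textbf{Theorem B} (Edmonds [7]). \textit{Let $R_1,\dots,R_k$ be nonempty vertex sets of a finite digraph $D$. Suppose that $d^+_D(Y)\ge|\{i:R_i\cap Y=\emptyset\}|$ for every nonempty set $Y$ of vertices. Then $D$ has arc-disjoint spanning forests $B_1,\dots,B_k$ such that each component of $B_i$ contains exactly one vertex of $R_i$ and is directed towards that vertex.}

\section{PACKING END-FAITHFUL SPANNING TREES}

\begin{lemma}
Let $h$ be a vertex of a finite graph $\Gamma$. Let $D$ be a digraph obtained by replacing each edge of $\Gamma$ by $N\ge1$ arcs between its endvertices, not necessarily all in the same direction. Suppose that $d^+_D(Y)\ge kN$ for every nonempty $Y\subseteq V(\Gamma)-h$, and that the vertices $a,b\ne h$ have a common descendant in $D-h$. Then $\Gamma$ has edge-disjoint spanning trees $T_1,\dots,T_k$ such that $a$ and $b$ lie in the same component of $T_1-h$.
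\end{lemma}

\pf We use induction on $|V(\Gamma)|$. Write $e(U)$ for the number of edges of $\Gamma[U]$. Suppose first that some $U\subseteq V(\Gamma)-h$ with $|U|\ge2$ has $e(U)\ge k(|U|-1)$, and take $U$ minimal. A partition of $U$ into classes $U_1,\dots,U_p$ with $p\ge2$ has at least $k(|U|-1)-\sum k(|U_j|-1)=k(p-1)$ cross-edges. So $\Gamma[U]$ has $k$ edge-disjoint spanning trees. Contracting $U$ preserves the hypotheses. We obtain the required trees by combining those given by induction with those of $\Gamma[U]$. We may therefore assume that
\begin{equation}
e(U)\le k(|U|-1)\qquad\text{for every nonempty }U\subseteq V(\Gamma)-h. \tag{1.1}
\end{equation}
Call an orientation of $\Gamma$ \textit{admissible} if every vertex other than $h$ has outdegree at least $k$.

\fact{1} Admissible orientations exist. If an edge $e$ gives rise to an arc of $D$ from $x$ to $y$, then some admissible orientation directs $e$ from $x$ to $y$.

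\medskip\noindent\textit{Proof of Fact 1.} Consider the polytope of nonnegative vectors $(t(e,v))$, indexed by the incident pairs of an edge and a vertex, which satisfy $t(e,u)+t(e,v)=1$ for each edge $e=uv$ and $\sum_e t(e,v)\ge k$ for each $v\ne h$. The constraint matrix is the incidence matrix of a bipartite graph, so the polytope is integral. Its integer points are the admissible orientations. It contains the point at which $Nt(e,v)$ is the number of arcs of $D$ that arise from $e$ and have tail $v$. This point is thus a convex combination of admissible orientations, and Fact 1 follows.

\fact{2} There is an admissible orientation $O$ such that $a$ and $b$ have a common descendant in $O-h$.

\medskip\noindent\textit{Proof of Fact 2.} Suppose not. Call a pair $(x,x')$ \textit{attainable} if, for some admissible $O$, the digraph $O-h$ contains directed paths $P$ from $a$ to $x$ and $P'$ from $b$ to $x'$. The pair $(a,b)$ is attainable, and no pair $(c,c)$ is. We show that if $(x,x')$ is attainable and $D-h$ has an arc from $x$ to $y$, then $(y,x')$ is attainable. The same then holds for the second coordinate. Following directed paths of $D-h$ from $a$ and from $b$ to a common descendant gives a contradiction.

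Let $O,P,P'$ be as above, and let the given arc arise from the edge $e$. We may assume that $O$ directs $e$ from $y$ to $x$. By Fact 1 some admissible $O'$ directs $e$ from $x$ to $y$. The arcs of $O$ which are reversed in $O'$ decompose into directed cycles and directed paths, each path starting at a vertex whose outdegree is larger in $O$ than in $O'$. Let $C$ be the path or cycle which contains $e$. If $C$ is a path with inner vertex $h$, cut it at $h$ and keep the part which contains $e$. Reversing $C$ in $O$ gives an admissible orientation, and $C-h$ is a directed cycle or directed path containing $e$.

If $C-h$ is a cycle, then $y$ is a descendant of $x$ in $O-h$ and we are done. Otherwise $C-h$ consists of a path $C_1$ ending at $y$, the edge $e$, and a path $C_2$ starting at $x$. The path $P'$ avoids $C_1$, since otherwise $x$ would be a common descendant of $a$ and $b$ in $O-h$. It also avoids $C_2$, since every vertex of $C_2$ is a descendant of $a$. Let $z$ be the first vertex of $P$ on $C-h$. If $z\in C_1$, then $y$ is already a descendant of $a$ in $O-h$. If $z\in C_2$, reverse $C$. This leaves $P'$ and the part of $P$ before $z$ unchanged, and the reversed arcs lead from $z$ through $x$ to $y$. In both cases $(y,x')$ is attainable. This proves Fact 2.

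\medskip
Fix such an $O$ and a common descendant $c$. By (1.1), every nonempty $Y\subseteq V(\Gamma)-h$ has $d^+_O(Y)\ge k|Y|-e(Y)\ge k$. For a subgraph $F$ of $O$, let $d_F(Y)$ be the number of arcs of $O$ that leave $Y$ and are not in $F$. Call a tree $F\subseteq O$ \textit{good} if it contains $c$ and $h$, is directed towards $h$, has exactly one arc at $h$, and satisfies $d_F(Y)\ge k-1$ for every nonempty $Y\subseteq V(\Gamma)-h$. By Theorem B, $O$ has $k$ arc-disjoint spanning trees directed towards $h$. The path from $c$ to $h$ in one of them is good. Let $F$ be a maximal good tree.

\fact{3} No arc of $O$ goes from a vertex outside $F$ to a vertex of $F-h$.

\medskip\noindent\textit{Proof of Fact 3.} This is the argument of Lov\'asz's proof [13] of Theorem B. Call a nonempty set $Y\subseteq V(\Gamma)-h$ \textit{tight} if $d_F(Y)=k-1$. Since $d_F$ is submodular, a nonempty intersection of two tight sets is tight. By the maximality of $F$, any arc from outside $F$ to $F-h$ leaves a tight set. So if Fact 3 fails, there is a tight set not contained in $V(F)$. Let $Y$ be a minimal one. At least $k$ arcs leave $Y-V(F)$, none of them is in $F$, and at most $k-1$ of them leave $Y$. Hence some arc goes from a vertex $x\in Y-V(F)$ to a vertex $y\in Y\cap V(F)$. This arc leaves a tight set $Y'$. Then $Y\cap Y'$ is tight and contains $x$ but not $y$, contrary to the choice of $Y$.

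\medskip
By Fact 3, both $a$ and $b$ lie in $F-h$, which is connected. Delete the arcs of $F$ from $O$ and apply Theorem B with $R_1=V(F)$ and $R_2=\dots=R_k=\{h\}$. The hypothesis holds because $F$ is good and no arc of $F$ leaves a set disjoint from $V(F)$. The trees $F\cup B_1,B_2,\dots,B_k$ are as required. \done

\noindent DEFINITION.\quad A \textit{$k$-sharing} of a connected locally finite graph $G$ consists of a vertex $r$, an integer $N$, and, for every edge $e=uv$, \textit{positive} integers $w(e,u)$ and $w(e,v)$ with sum $N$, such that
\[
w(X):=\sum_{e=uv,\ u\in X,\ v\notin X}w(e,u)\ \ge\ kN
\]
for every nonempty region $X$ with $r\notin X$.

\medskip
For the next two lemmas, fix $G$ and a $k$-sharing. If a region $X$ is partitioned into regions $X_1,\dots,X_p$ with $m$ cross-edges, then
\begin{equation}
Nm=w(X_1)+\dots+w(X_p)-w(X). \tag{1.2}
\end{equation}
Call a nonempty region $X$ \textit{packed} if $m\ge k(p-1)$ for every such partition. Single vertices are packed, and a packed region induces a connected subgraph. By (1.2), $V(G)$ is packed. Call a region $K$ \textit{$\omega$-minimal} if it contains the end $\omega$, avoids $r$, and satisfies $w(X)\ge w(K)$ for every region $X\subseteq K$ containing $\omega$. Since $w$ takes nonnegative integer values, every region containing $\omega$ includes an $\omega$-minimal region. Part (b) of the next lemma plays the role of Thomassen's decomposition into boundary-linked sets [17].

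\begin{lemma}
\textup{(a)} Every $\omega$-minimal region is packed.

\textup{(b)} Let $X$ be a region and $S$ a finite set of vertices. Then $X$ has a partition into packed regions in which each vertex of $S\cap X$ is a class by itself.
\end{lemma}

\pf (a) Let the $\omega$-minimal region $K$ be partitioned into regions $X_1,\dots,X_p$, where $X_1$ contains $\omega$. Then $w(X_1)\ge w(K)$, so (1.2) gives $Nm\ge w(X_2)+\dots+w(X_p)\ge kN(p-1)$.

(b) We first note that the union of two intersecting packed regions $Y$ and $Z$ is packed. Take a partition of $Y\cup Z$ into $p$ regions, of which $q$ meet $Y$. It has at least $k(q-1)$ cross-edges inside $Y$. Merging these $q$ classes and restricting to $Z$ gives a partition of $Z$ into $p-q+1$ regions. This supplies $k(p-q)$ further cross-edges.

Now choose, for each end $\omega$ in $X$, an $\omega$-minimal region inside $X-S$. By compactness, finitely many of these contain all the ends in $X$, and hence all but finitely many vertices of $X$. Replace intersecting regions by their union until they are disjoint, and add the remaining vertices as singletons. \done

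\begin{lemma}
Let $K$ be $\omega$-minimal and let $a,b\in K$. Then $K$ has a partition $\cQ$ into packed regions with the following properties. The class $h$ which contains $\omega$ contains neither $a$ nor $b$, and $G[K]/\cQ$ has edge-disjoint spanning trees $T_1,\dots,T_k$ such that the classes of $a$ and $b$ lie in the same component of $T_1-h$.
\end{lemma}

\pf Put $M=w(K)$ and $K_0=K$. For $i=0,\dots,M$ in turn, let $F_i$ be a finite connected subgraph of $G[K_i]$ which contains every vertex of $K_i$ having a neighbour outside $K_i$, and let $K_{i+1}$ be an $\omega$-minimal region inside $K_i-V(F_i)$. We also require $a,b\in F_0$. These choices are possible because each $G[K_i]$ is connected. Put $h=K_{M+1}$. The graphs $F_0,\dots,F_M$ are disjoint and avoid $h$, and every neighbour of $h$ lies in $K_M$. Let $\cQ$ consist of $h$ and a partition of $K-h$ into packed regions, and put $\Gamma=G[K]/\cQ$.

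Form a digraph $D_0$ on $\cQ$ and one new vertex $z$. Replace each edge $e=uv$ of $\Gamma$ by $w(e,u)$ arcs from the class of $u$ to the class of $v$ and $w(e,v)$ arcs in the opposite direction. For each $e\in\delta(K)$, with endvertex $u\in K$, add $w(e,u)$ arcs from the class of $u$ to $z$. Then $d^+_{D_0}(Y)=w(\bigcup Y)$ for every $Y\subseteq\cQ$. This is at least $M$ when $h\in Y$. By Menger's theorem there are $M$ arc-disjoint directed paths from $h$ to $z$, and they use all $M$ arcs at $z$.

Reverse these paths, delete $z$, and call the result $D$. Let $Y\subseteq\cQ-h$ be nonempty. Each path starts and ends outside $Y$, so reversing it does not change the number of arcs leaving $Y$. After the reversals no arc enters $z$. Therefore
\begin{equation}
d^+_D(Y)=w(\textstyle\bigcup Y)\ge kN. \tag{1.3}
\end{equation}
Let $A$ and $B$ be the sets of descendants in $D-h$ of the classes of $a$ and $b$. By Lemma 1.1 it suffices to show that $A$ meets $B$. Suppose it does not, and let $E^*$ be the set of edges of $\Gamma$ between $A$ and $\cQ-A-h$.

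\fact{1} $|E^*|\le M$.

\medskip\noindent\textit{Proof of Fact 1.} Since the shares are positive, each edge of $E^*$ gives an arc of $D_0$ which leaves $A$. It gives no such arc of $D$, so one of the $M$ reversed paths enters $A$ along this edge. A reversed path which has entered $A$ stays in $A$ until it ends at $h$. Thus each path accounts for at most one edge of $E^*$.

\fact{2} $|E^*|\ge M+1$.

\medskip\noindent\textit{Proof of Fact 2.} By (1.3) some arc of $D$ leaves $A$, and it must end at $h$. So $\bigcup A$ induces a connected subgraph of $G$ which contains $a$ and a vertex of $K_M$. For $1\le i\le M$ this subgraph meets both $K_i$ and its complement, and therefore it meets $F_i$. It meets $F_0$ in $a$. In the same way $\bigcup B$ meets every $F_i$. Since $F_i$ is connected and avoids $h$, it contains an edge of $E^*$. The $M+1$ edges obtained in this way are distinct.

\medskip
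The two facts contradict each other, so $A$ meets $B$. \done

\begin{theorem}
Let $G$ be a connected locally finite graph with at most countably many ends, and suppose that $G$ has a $k$-sharing. Then $G$ has $k$ edge-disjoint end-faithful spanning trees.

More generally, let $W$ be a nonempty region and $F$ a finite set of edges, and suppose that every partition of $W$ into $p$ regions has at least $k(p-1)$ cross-edges not in $F$. Then $G[W]-F$ has $k$ edge-disjoint spanning trees whose fundamental cuts in $G[W]$ are all finite.
\end{theorem}

\pf Since $V(G)$ is packed, it is enough to prove the second statement. By Theorem A we may assume that $W$ is infinite. We construct partitions $\cP_0,\cP_1,\dots$ of $W$ into packed regions, each refining the previous one, and edge-disjoint spanning trees $T_1^n,\dots,T_k^n$ of $G[W]/\cP_n$.

Choose $\cP_0$ by Lemma 1.2(b), so that $r$ (if it is in $W$) and the endvertices in $W$ of the edges of $F$ are singletons. By Theorem A we can choose the trees $T_i^0$ to avoid $F$. All later changes are made by the following operation, which we call \textit{expanding} a class $X$. Replace $X$ by a partition $\cQ$ of $X$ into packed regions, choose $k$ edge-disjoint spanning trees of $G[X]/\cQ$, and add the edges of the $i$th of them to the current $i$th tree. Since $X$ is packed, this can be done for every such $\cQ$. The results are edge-disjoint spanning trees of the new quotient, and they avoid $F$. For $u,v\in W$, each class on the new path from the class of $u$ to the class of $v$ in the $i$th tree is contained in a class on the old path.

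Enumerate the quadruples $(u,v,i,\omega)$, where $u,v\in W$, $1\le i\le k$, and $\omega$ is an end in $W$. There are countably many. At step $n$ we treat the $n$th quadruple as follows. First expand classes so that $u$ and $v$ are singletons. Next expand the class containing $\omega$ so that the new class $K$ containing $\omega$ is $\omega$-minimal. Both are possible by Lemma 1.2. If the $u$--$v$ path in the $i$th tree now passes through $K$, let $a,b\in K$ be the endvertices of its two edges at $K$. Expand $K$ according to Lemma 1.3, adding the tree called $T_1$ there to the $i$th tree. At the end of step $n$ we have:
\begin{equation}
\text{the $u$--$v$ path in $T_i^n$ avoids the class containing $\omega$.} \tag{1.4}
\end{equation}
This remains true at all later steps.

Let $T_i$ be the graph on $W$ with edge set $\bigcup_nE(T_i^n)$. These graphs are edge-disjoint and avoid $F$. To see that $T_i$ is connected, fix $u,v\in W$ and let $P_n$ be the path between their classes in $T_i^n$. Suppose that every $P_n$ has a class with more than one vertex. By K\"onig's lemma there are such classes $X_0\supseteq X_1\supseteq\cdots$ with $X_n$ on $P_n$. Every vertex eventually becomes a singleton, so each $X_n$ is infinite. By compactness some end $\omega$ is contained in all of them. This contradicts (1.4) for $(u,v,i,\omega)$. Hence some $P_n$ consists of singletons, and it is a $u$--$v$ path in $T_i$.

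Finally, let $e$ be an edge of $T_i^n$. The two components of $T_i^n-e$ divide $W$ into two regions. Edges added after step $n$ lie inside classes of $\cP_n$, so $e$ is the only edge of $T_i$ between these regions. Thus $T_i$ is a tree, and the fundamental cut of $e$ is finite. \done

\begin{theorem}
Let $G$ be a locally finite graph with at most countably many ends, and let $\varepsilon>0$. Suppose that every partition of $V(G)$ into $p$ classes has at least $(k+\varepsilon)(p-1)$ cross-edges. Then $G$ has $k$ edge-disjoint end-faithful spanning trees.
\end{theorem}

\pf The hypothesis implies that $G$ is connected. Fix a vertex $r$ and an integer $m\ge2k/\varepsilon$. Let $\cP$ be a partition of $V(G)$ into regions, and replace each edge of $G/\cP$ by $m$ parallel copies. By Theorem A the resulting graph has $k(m+2)$ edge-disjoint spanning trees. Direct them towards the class of $r$, and direct the other copies arbitrarily. For a cross-edge $e=uv$, let $w(e,u)$ be one more than the number of copies of $e$ directed away from $u$. These shares are positive, the two shares of an edge have sum $N=m+2$, and $w(X)\ge kN$ for every nonempty union $X$ of classes which avoids $r$.

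Any finitely many regions are unions of classes of one such partition. Each edge has finitely many possible pairs of shares, and each inequality $w(X)\ge kN$ involves finitely many edges. By compactness $G$ has a $k$-sharing, and Theorem 1.1 applies. \done

\noindent\textit{Remark.}\quad A $k$-sharing with $N=2$ exists exactly when $G$ is $2k$-edge-connected. This symmetric case of Theorem 1.1 does not suffice for Theorem 1.2 or for Chapter 2, where vertices of degree $k+1$ occur.

\medskip\noindent\textit{Construction}

\medskip
The following graph, an example of the kind found by Oxley [16], shows that Theorem 1.2 is false for $\varepsilon=0$ and $k\ge2$. Take vertices $p_n,q_n,x_n$ for $n\ge1$. Join $p_n$ to $p_{n+1}$, and $q_n$ to $q_{n+1}$, by $k$ edges. Join $x_n$ to $p_n$ by $k-1$ edges and to $q_n$ by one edge. The graph has one end, so a partition with finitely many cross-edges has exactly one infinite class. Direct the edges away from each $x_n$ and towards larger indices. This orientation is acyclic and all outdegrees are $k$, so at least $k$ edges leave each finite class. The partition condition therefore holds. But if there were $k$ edge-disjoint spanning trees, every $x_n$ would be a leaf of each of them, and none could contain a path from $p_1$ to $q_1$.

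\section{HAMILTON ARCS IN LINE GRAPHS}

\noindent\textit{Terminology and Notation}

\medskip
For a connected locally finite graph $G$, the space $|G|$ is $G$ together with its ends, with the Freudenthal topology [4]. A \textit{Hamilton circle} or \textit{Hamilton arc} is a homeomorphic image in $|G|$ of the unit circle or the unit interval, respectively, which contains every vertex. We call $G$ \textit{Hamilton-connected} if any two vertices are the endpoints of a Hamilton arc. An \textit{Euler tour} is a continuous map from the unit circle to $|G|$ under which each inner point of an edge has exactly one preimage. We need the following result.

\medskip\noindent\textbf{Theorem C} (Diestel and K\"uhn [5], Georgakopoulos [8, Theorem 4]). \textit{An infinite connected locally finite graph in which every finite cut is even has an Euler tour under which each end has exactly one preimage.}

\medskip
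The line graph of $G$ is denoted by $L(G)$. The edges of a ray of $G$ form a ray of $L(G)$, and this identifies the ends of $G$ with those of $L(G)$. As $X$ runs through the connected regions containing $\omega$, the graphs $L(G[X])$ determine a neighbourhood base of $\omega$ in $|L(G)|$.

\medskip\noindent\textit{Connectivity Seven}

\begin{theorem}
Every infinite, locally finite, 7-connected line graph with at most countably many ends is Hamilton-connected. In particular, it has a Hamilton circle.
\end{theorem}

Write the line graph as $L(G)$, where $G$ has no isolated vertices. Then $G$ is infinite, connected and locally finite, and it has at most countably many ends. A cut of $G$ with an edge on each side is a separator of $L(G)$, so it has at least seven edges.

Call a vertex of $G$ \textit{low} if its degree is at most two. No two low vertices are adjacent. Form $G_0$ by deleting each low vertex which has only one neighbour and suppressing the other low vertices. Then $G_0$ is infinite, connected and locally finite, and it has the same ends as $G$. A vertex of degree three in $G_0$ is called \textit{cubic}. The next lemma expresses the edge count behind Zhan's theorem [19] in terms of shares.

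\begin{lemma}
\textup{(a)} $G_0$ has minimum degree at least three. A cubic vertex has no low neighbour in $G$, and all its neighbours in $G_0$ have degree at least six.

\textup{(b)} $G_0$ has a $2$-sharing.

\textup{(c)} A partition of $V(G_0)$ into $p\ge2$ regions has at least $2p$ cross-edges, unless $p=2$ and one class is a single cubic vertex.
\end{lemma}

\pf For $X\subseteq V(G_0)$, let $X'$ consist of $X$ and its low neighbours in $G$. The cut defined by $X'$ in $G$ has the same size as the cut defined by $X$ in $G_0$. It follows that a cut of $G_0$ with an edge on each side has at least seven edges. It also follows that a vertex with a low neighbour has degree at least seven in $G_0$. Every other vertex of $G_0$ has the same degree as in $G$. Taking $X$ to be a pair of adjacent vertices, we see that their degrees in $G_0$ have sum at least nine. This proves (a).

Put $N=6$. If $e=uv$ and $u$ is cubic, let $w(e,u)=4$ and $w(e,v)=2$. Give both endvertices of every other edge the share $3$.

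\fact{1} If $X$ is a nonempty region of $G_0$ whose complement spans an edge, then $w(X)\ge12$.

\medskip\noindent\textit{Proof of Fact 1.} If $X$ spans an edge, then $w(X)\ge7\cdot2$. Otherwise $w(X)\ge w(\{v\})$ for any $v\in X$. This is $3\cdot4$ if $v$ is cubic. It is at least $4\cdot3$ if $v$ has degree four or five, since $v$ then has no cubic neighbour. It is at least $6\cdot2$ in the remaining case.

\medskip
Let $r$ be a vertex which is not cubic, and let $X$ be a nonempty region avoiding $r$. If the complement of $X$ spans no edge, then all edges at $r$ lie in $\delta(X)$, and $w(X)\ge4\cdot3$. Together with Fact 1 this proves (b).

For (c), suppose first that the complement of every class spans an edge. Then (1.2) and Fact 1 give at least $12p/6$ cross-edges. Otherwise some class has an independent complement $I$, and every edge at $I$ is a cross-edge. There are then at least $3|I|\ge3(p-1)$ cross-edges. Their number is at least $2p$ unless $p=2$ and $I$ is a single cubic vertex. \done

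Now fix distinct edges $e_1,e_2$ of $G$. Let $F$ be the set of edges of $G_0$ which are equal to $e_1$ or $e_2$, or arise by suppression from a path containing one of them. Then $|F|\le2$. If $F$ consists of two edges at a cubic vertex $v$, put $W=V(G_0)-v$. Otherwise put $W=V(G_0)$. By Lemma 2.1(a), every edge of $G$ has an endvertex in $W$.

\begin{lemma}
$G_0[W]-F$ has two edge-disjoint spanning trees whose fundamental cuts in $G_0[W]$ are all finite.
\end{lemma}

\pf By Lemma 2.1(b) and Theorem 1.1, it suffices to show that a partition of $W$ into $p\ge2$ regions has at least $2p-2$ cross-edges not in $F$. If $W=V(G_0)$, this follows from Lemma 2.1(c), because at most one edge at any cubic vertex lies in $F$. If $W=V(G_0)-v$, add $v$ to the class to which it is joined by its one edge not in $F$. This creates no new cross-edge outside $F$. Now apply Lemma 2.1(c). In the exceptional case the single cubic vertex is different from $v$, hence not adjacent to $v$, so none of its three edges lies in $F$. \done

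The remaining steps are the infinite versions, used also in [2, 12], of two finite arguments. Two disjoint spanning trees give a spanning Eulerian subgraph [3, 10], and a dominating trail gives a Hamilton path in the line graph [9].

\medskip\noindent\textit{Proof of Theorem 2.1.}\quad Let $T_1$ and $T_2$ be the trees of Lemma 2.2. For $j=1,2$ choose an endvertex $s_j\in W$ of $e_j$. Add a new vertex $z$ and new edges $g_1=zs_1$ and $g_2=zs_2$. Consider the cycles formed with $T_2$ by the individual edges of $T_1$, together with the cycle formed with $T_2$ by $g_1$ and $g_2$. Since the fundamental cuts of $T_2$ are finite, each edge lies in only finitely many of these cycles. Let $H$ be their sum modulo 2. Then $H$ contains $T_1$, $g_1$ and $g_2$, and its other edges lie in $T_2$.

If a subset of $W$ is left by only finitely many edges of $T_1$, then it is a region of $G_0[W]$, because each edge leaving it lies in the fundamental cut of one of those edges. Thus $H-z$ and $G_0[W]$ have the same regions, and so the same ends. It also follows that each finite cut of $H$ meets only finitely many of our cycles, and is therefore even.

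Restore the suppressed vertices on the edges of $H$. The result $H'$ is connected and its finite cuts are even. The graph $H'-z$ is a subgraph of $G$ which contains $W$, contains neither $e_1$ nor $e_2$, and has the same end space as $G$. Take an Euler tour of $H'$ as in Theorem C, and remove the part through $z$ between the midpoints of $g_1$ and $g_2$. We obtain a map $\sigma$ on $[0,1]$ which starts at the midpoint of $g_1$, finishes at the midpoint of $g_2$, and visits every end exactly once.

We define $\tau:[0,1]\to|L(G)|$, regarding $g_j$ as a name for $e_j$. If $\sigma(t)$ is the midpoint of an edge, let $\tau(t)$ be that edge, viewed as a vertex of $L(G)$. If $\sigma(t)$ is an end, let $\tau(t)$ be the same end. The remaining parameters form disjoint open intervals. On each of them $\sigma$ passes through one vertex $x$ of $G$, from the midpoint of an edge $f$ at $x$ to the midpoint of another edge $f'$ at $x$. Call such an interval a \textit{passage through $x$}.

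Assign each edge of $G$ which is not in $H'$ and is different from $e_1,e_2$ to one of its endvertices in $W$. For each $x\in W$ choose one passage through $x$. On this passage let $\tau$ run from $f$ to $f'$ along a path of $L(G)$ whose inner vertices are exactly the edges assigned to $x$. This is possible because the edges at $x$ form a finite clique of $L(G)$. On every other passage let $\tau$ traverse the edge $ff'$.

The map $\tau$ is injective, runs from $e_1$ to $e_2$, and visits every vertex of $L(G)$. It is continuous at every parameter not mapped to an end. Suppose that $\tau(t)$ is an end $\omega$, and let $X$ be a connected region of $G$ containing $\omega$. Let $X^\circ$ be the region consisting of the vertices of $X$ with no neighbour outside $X$. It also contains $\omega$. By the continuity of $\sigma$, every parameter close to $t$ is either mapped by $\sigma$ to an end in $X$ or lies in the closure of a passage through a vertex of $X^\circ$. Its image under $\tau$ therefore lies in the closure of $L(G[X])$. So $\tau$ is continuous at $t$. As $[0,1]$ is compact and $|L(G)|$ is Hausdorff, the image of $\tau$ is a Hamilton arc from $e_1$ to $e_2$.

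If $e_1$ and $e_2$ are chosen adjacent in $L(G)$, adding the edge between them gives a Hamilton circle. \done

\noindent\textit{Remark.}\quad When there is one end, Theorem 2.1 implies that every locally finite 7-connected line graph has a spanning two-way infinite path. The number of ends is used only in the enumeration in the proof of Theorem 1.1. The graphs of Aharoni and Thomassen [1] show that the restriction cannot be removed from that theorem. So Georgakopoulos's conjecture for uncountably many ends is not reached by the present method.

\begin{center}
\textbf{REFERENCES}
\end{center}

\begin{enumerate}
\item R. AHARONI AND C. THOMASSEN, Infinite, highly connected digraphs with no two arc-disjoint spanning trees, \textit{J. Graph Theory} \textbf{13} (1989), 71--74.
\item R. C. BREWSTER AND D. FUNK, On the hamiltonicity of line graphs of locally finite, 6-edge-connected graphs, \textit{J. Graph Theory} \textbf{71} (2012), 182--191.
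\item P. A. CATLIN, A reduction method to find spanning Eulerian subgraphs, \textit{J. Graph Theory} \textbf{12} (1988), 29--44.
\item R. DIESTEL, Locally finite graphs with ends: a topological approach, arXiv:0912.4213.
\item R. DIESTEL AND D. K\"UHN, On infinite cycles I, \textit{Combinatorica} \textbf{24} (2004), 69--89.
\item R. DIESTEL AND D. K\"UHN, Topological paths, cycles and spanning trees in infinite graphs, \textit{European J. Combin.} \textbf{25} (2004), 835--862.
\item J. EDMONDS, Edge-disjoint branchings, \textit{in} ``Combinatorial Algorithms,'' pp. 91--96, Algorithmics Press, New York, 1973.
\item A. GEORGAKOPOULOS, Infinite Hamilton cycles in squares of locally finite graphs, \textit{Adv. Math.} \textbf{220} (2009), 670--705.
\item F. HARARY AND C. ST. J. A. NASH-WILLIAMS, On eulerian and hamiltonian graphs and line graphs, \textit{Canad. Math. Bull.} \textbf{8} (1965), 701--709.
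\item F. JAEGER, A note on sub-Eulerian graphs, \textit{J. Graph Theory} \textbf{3} (1979), 91--93.
\item T. KAISER AND P. VR\'ANA, Hamilton cycles in 5-connected line graphs, \textit{European J. Combin.} \textbf{33} (2012), 924--947.
\item F. LEHNER, On spanning tree packings of highly edge connected graphs, \textit{J. Combin. Theory Ser.} B \textbf{105} (2014), 93--126.
\item L. LOV\'ASZ, On two minimax theorems in graph, \textit{J. Combin. Theory Ser.} B \textbf{21} (1976), 96--103.
\item C. ST. J. A. NASH-WILLIAMS, Edge-disjoint spanning trees of finite graphs, \textit{J. London Math. Soc.} \textbf{36} (1961), 445--450.
\item C. ST. J. A. NASH-WILLIAMS, Infinite graphs---a survey, \textit{J. Combin. Theory} \textbf{3} (1967), 286--301.
\item J. G. OXLEY, On a packing problem for infinite graphs and independence spaces, \textit{J. Combin. Theory Ser.} B \textbf{26} (1979), 123--130.
\item C. THOMASSEN, Orientations of infinite graphs with prescribed edge-connectivity, \textit{Combinatorica} \textbf{36} (2016), 601--621.
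\item W. T. TUTTE, On the problem of decomposing a graph into $n$ connected factors, \textit{J. London Math. Soc.} \textbf{36} (1961), 221--230.
\item S. ZHAN, On hamiltonian line graphs and connectivity, \textit{Discrete Math.} \textbf{89} (1991), 89--95.
\end{enumerate}

\end{document}
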